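\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[Random placement under packing constraints]{Vanishing Blocking under Uniformly Random Placement in Large Loss Systems with Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
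\subjclass[2020]{Primary: 60K25, 90B22; Secondary: 60J28, 68M20.}
\keywords{loss systems, packing constraints, GRAND-F, stationary distribution, relative entropy, Lyapunov function}

\begin{abstract}
A loss system with several customer types and several finite server pools is considered. A server can hold several customers, subject to an arbitrary monotone packing constraint. Each arrival goes to a server chosen uniformly among those in which it fits, and is lost if there is none. Arrival rates and pool sizes are proportional to $n$. It is shown that at every subcritical load the stationary blocking probability decays faster than any power of $n$, and that the scaled stationary state converges to a product-form point. This proves Stolyar's conjecture on the GRAND-F algorithm, for which local stability of the fluid limit was known. The proof replaces the relative entropy by a piecewise linear functional that is monotone over polynomially long times. Its slopes are adapted to customer types for which the number of available servers is no larger than the Poisson fluctuations. The main probabilistic input is a bound on the time that these numbers spend below their typical size.
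\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background, Motivation and Results}

In a cloud data center, virtual machines of several types are placed on physical hosts, stay for a random time and leave. A host can accommodate only certain combinations of them, and a request that fits nowhere is lost. The simplest placement rule sends each request to a uniformly chosen host in which it fits. This rule is called GRAND-F. It uses neither the arrival rates nor the geometry of the constraints, and makes no attempt to pack efficiently.

Stolyar \cite{St17} studied GRAND-F when arrival rates and numbers of servers grow in proportion. Assuming that the load can be packed with some servers to spare, he proved that the fluid limit has a unique equilibrium without blocking, and that it is locally stable. He conjectured that the stationary distributions concentrate at this equilibrium, so that blocking vanishes. The question is recorded as unproved in \cite{St24}, and we know of no later resolution.

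Related results concern other models or other rules. Without packing, routing to a random idle server is asymptotically optimal \cite{St15}. With infinitely many servers, Stolyar and Zhong \cite{SZ15,SZ21} used an entropy Lyapunov function to prove asymptotic optimality of random placement. Their algorithms keep a reserve of empty servers, of order $n$ or of order $n^p$ with $p$ close to $1$. For finite systems, power-of-$d$ routing is studied in \cite{XDLS} and a reservation policy in \cite{PG}.

Our main result, Theorem \ref{th-main}, proves the conjecture for all monotone packing constraints, any number of types and pools, and every subcritical load. It also gives a superpolynomial bound on the blocking probability.

\subsection{Relation to Fluid Limits and to Reaction Networks}

The conjecture cannot be proved through global stability of the fluid limit. Suppose that each of $n$ servers can hold ten customers of type 1, or ten of type 2, or two of each, and that each type offers load $3n$. Then $0.6n$ servers would suffice. If every server holds two customers of each type, however, a vacancy is refilled in time of order $1/n$. A given server then loses two customers in succession only at rate of order $1/n$. This jammed state is invisible to the fluid dynamics as anything but a fixed point, and it dissolves only on a longer time scale.

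We therefore need a Lyapunov function that detects a polynomially small drift. The entropy of \cite{SZ15,St17} does not, because near the boundary the fast vacancy process, of the kind studied in \cite{HK}, changes the effective rates. A similar obstacle arises for reaction networks with variable rate constants. There Craciun \cite{Cr} proposed piecewise linear barriers. A layered construction of affine functions whose slopes approximate the logarithmic sizes of the coordinates was given in \cite{OAI} and adapted to Markov chains in \cite{PDZL}. Lemmas \ref{lem-priority} and \ref{lem-glue} are pathwise versions of that construction. The idea belongs to those works, and we include proofs because we need different error terms.

The new difficulty is that a type may have at most $\sqrt n$ available servers. The rate at which it fills a vacancy then fluctuates by powers of $n$, and such fluctuations could in principle pump servers into inefficient configurations. Sections \ref{s-profiles}--\ref{s-descent} show that they do not.

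\subsection{Organization of the Paper}

Section \ref{s-model} describes the model and Section \ref{s-main} states the result. The proof is in Section \ref{s-proof}. Three general lemmas are proved in the appendices.

\subsection{Common Notation and Terminology}

Constants $c,C$ do not depend on $n$, and $\ell$ denotes a power of $\log n$ that may change from line to line. We write $a\lesssim b$ if $a\le n^{o(1)}b$, and $a\approx b$ if also $b\lesssim a$. Time is denoted by $\tau$. For an interval $J$, $|J|$ is its length and $\Delta_JF$ is the increment of $F$ over $J$. A process $F$ has \emph{rise} at most $a$ on a set of times if $\Delta_JF\le a$ for every interval $J$ contained in that set. A set used as the subscript of a process denotes summation, as in $Z_S=\sum_{i\in S}Z_i$.

\section{The Model}\label{s-model}

Let $I$ be a finite set of customer types. There are finitely many pools, and pool $q$ has $\varpi_qn+O(1)$ servers, where $\varpi_q>0$. The configurations allowed in pool $q$ form a finite set $K^q\subset\mathbb Z_+^I$ that is monotone: if $k\in K^q$ and $0\le k'\le k$, then $k'\in K^q$. Let $K$ be the disjoint union of the $K^q$, and put $S_k=\{i:k+e_i\in K\}$. Every type belongs to some $S_k$.

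Type $i$ customers arrive in a Poisson stream of rate $\lambda_in$ and have exponential service times of rate $\mu_i$. All of these are independent, and $\lambda_i,\mu_i>0$. Put $\rho_i=\lambda_i/\mu_i$. Let $X_k$ be the number of servers in configuration $k$, and define
\[
Y_i=\sum_kk_iX_k,\qquad V_i=\sum_{k:\,i\in S_k}X_k,\qquad \alpha_i=\frac{\lambda_in}{V_i\vee1}.
\]
Under GRAND-F, a server in configuration $k$ moves to $k+e_i$ at rate $\alpha_i$ for each $i\in S_k$, and to $k-e_i$ at rate $\mu_ik_i$. A type $i$ arrival is blocked when $V_i=0$. The chain $X$ is finite and irreducible, and $\PP$ refers to its stationary version.

\section{Assumptions and Main Results}\label{s-main}

We work under the subcriticality condition of \cite{St17}.

\begin{assumption}\label{ass}
There is $x\in\mathbb R_+^K$ with $\sum_kkx_k=\rho$ and $\sum_{k\in K^q}x_k=\varpi_q$ for all $q$, which gives positive mass to the empty configuration of every pool.
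\end{assumption}

It implies that
\begin{equation}\label{subcrit}
w\cdot\rho<\sum_q\varpi_q\max_{k\in K^q}w\cdot k\qquad\text{for all }w\ne0.
\end{equation}
Write $k!=\prod_ik_i!$. By \eqref{subcrit}, the convex function $\sum_q\varpi_q\log\sum_{k\in K^q}e^{w\cdot k}/k!-w\cdot\rho$ has a minimizer $w^*$. Let $x^*_k$ be proportional to $e^{w^*\cdot k}/k!$ on each $K^q$, with total mass $\varpi_q$. Then $\sum_kkx^*_k=\rho$, and $x^*$ is the equilibrium of \cite{St17}.

\begin{theorem}\label{th-main}
Suppose Assumption \ref{ass} holds.
\begin{enumerate}
\item For every $A<\infty$, $\PP(\min_kX_k<n^{0.9})=O(n^{-A})$. In particular, the stationary blocking probability of each type is $O(n^{-A})$.
\item $X/n\to x^*$ in probability as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is deduced in Section \ref{s-escape} from Proposition \ref{prop-descent}, which rests on Proposition \ref{prop-fluct}. The assertion about blocking follows because Poisson arrivals see the stationary law. Part (2) is proved in Section \ref{s-conv}.
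\end{proof}

\begin{remark}
If $\rho$ cannot be packed at all, Little's law shows that blocking stays bounded away from zero under every policy. Thus GRAND-F attains the whole interior of the capacity region. We do not treat non-exponential service times.
\end{remark}

\section{Proof of Theorem \ref{th-main}}\label{s-proof}

Fix a large $A_1$ and observe the stationary process on $[0,n^{A_1}]$. Pathwise assertions are meant to hold with probability $1-o(n^{-A_1})$, simultaneously for all intervals $J$ concerned.

We use Freedman's inequality \cite{Fr} in the following form. A process with increments in $[0,1]$ and compensator $\Lambda$ satisfies $|\Delta_JN-\Delta_J\Lambda|\le\ell(\sqrt{\Delta_J\Lambda}+1)$. Uniformity in $J$ follows from a union bound over polynomially many starting times. In particular, a count is within a factor $2$ of its compensator, up to an additive $\ell$. Since the total jump rate is $O(n)$, every martingale $M$ below satisfies $|\Delta_JM|\le\ell(\sqrt{n|J|}+1)$. This is usually combined with
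\begin{equation}\label{amgm}
\sqrt{n|J|}-n^y|J|\le n^{1-y}.
\end{equation}
By comparison with an infinite-server queue,
\[
Z_i:=\rho_in-Y_i+\sqrt n\log n\ge0 .
\]
Finally, by a diagonal argument, an assertion proved for every sequence of tolerances $\eps_n\to0$ holds for some fixed tolerance $\eps>0$.

\subsection{A Formal Calculation}

This subsection only motivates the definitions. Suppose that $X_k\approx n^{p_k}$ and $\alpha_i\approx n^{w_i}$, and give configuration $k$ the potential $g_k=p_k-w\cdot k$. The rates from $k$ to $k+e_i$ and back are about $n^{p_k+w_i}$ and $n^{p_{k+e_i}}$. So the net flow runs from higher to lower potential, and $g\cdot X$ decreases. This conclusion survives changes of the rates by factors $n^{o(1)}$, because transitions between equal potentials contribute nothing.

The function $p\cdot X$ is the tangent to the entropy, divided by $\log n$. If $\zeta\ge w$, then up to a constant
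\[
p\cdot X+\zeta\cdot Z=g\cdot X-(\zeta-w)\cdot Y,
\]
and $Y_i$ tends to increase when type $i$ is not blocked. We need a vector $\zeta$ such that $\alpha_i\lesssim n^{\zeta_i}$ on average, and such that the noise in $Y_i$ is beaten by a drift whenever $w_i<\zeta_i$. The resulting linear functions must also fit together as $p$ varies.

\subsection{Three General Lemmas}

The first lemma is proved in Appendix \ref{app-flow}. Call a server that enters a fixed configuration $k$ through a given kind of departure a \emph{unit born} in $k$. It is \emph{removed by} $l$ if it leaves $k$ through a type $l$ arrival.

\begin{lemma}\label{lem-flow}
Let $u\ge0$, and consider the units born during $J$.
\begin{enumerate}
\item[(a)] Suppose that on $J$ the birth rate is at most $n^\nu$, and $\alpha_i\ge n^u$ for some $i\in S_k$. Then each unit spends time at most $\ell n^{-u}$ of $J$ in $k$, at most $\ell(n^{\nu-u}+1)$ are present at once, and at most $\ell(n^{\nu-u}\int_J\alpha_l+1)$ are removed by $l$.
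\item[(b)] Let $\Lambda\subset S_k$, and suppose $\alpha_l\ge n^w$ on $J$ for some $l\in\Lambda$. Let $G$ be an adapted set of times at which the birth rate is at least $n^\nu$ and $\alpha_j\le n^u$ for $j\in S_k\setminus\Lambda$. Then the types in $\Lambda$ remove at least $\ell^{-1}n^{\nu-(u-w)^+}(|G\cap J|-n^{-u})-\ell$ units.
\item[(c)] If $\alpha_j(\tau)\le n^u$ for all $j\in S_k$, and the birth rate is at least $n^\nu$ on $[\tau-n^{-u},\tau]$, then $X_k(\tau)\ge\ell^{-1}n^{\nu-u}-\ell$.
\end{enumerate}
\end{lemma}

The next two lemmas are deterministic and are proved in Appendix \ref{app-glue}. In both, $\xi=(\xi_j)_{j\in\cM}$ is a nonnegative step function with bounded jumps, defined on a time interval.

\begin{lemma}\label{lem-priority}
Let $v_1,\dots,v_M\in\mathbb R_+^{\cM}$ with $v_M=0$, and let $\beta_1>\dots>\beta_{M-1}=\beta_M>0$. Suppose that for each $m$ the process $L-v_m\cdot\xi$ has rise $o(n^{\beta_m})$ on the set where
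\[
v_m\cdot\xi\le2n^{\beta_m}\quad\text{and}\quad v_{m'}\cdot\xi\ge n^{\beta_{m'}}/2\ \text{ for all }m'<m.
\]
Then $L$ has rise at most $2n^{\beta_1}$.
\end{lemma}

Fix $0\le f_j<h_j\le1$, and let $p_j(\tau)$ be $\log_n\xi_j(\tau)$ truncated to $[f_j,h_j]$. An \emph{allowance of level $b$} is a process $E$ with rise $\lesssim n^b$. Suppose that every $p\in\prod_j[f_j,h_j]$ is assigned finitely many allowances. The assignment is \emph{consistent} if an allowance of level $b$ assigned to $p$ is also assigned to every $p'$ with $p'\vee b=p\vee b$.

\begin{lemma}\label{lem-glue}
Let $F$ be a process, fix a consistent assignment, and let $e=0$ or $0\le e<\min f_j$. Suppose that every $p$ has an $\eps>0$ such that, whenever $|p(\cdot)-p|\le\eps$ on $J=[\tau,\tau']$,
\begin{equation}\label{leaf}
\Delta_J(p\cdot\xi+F)\le\sum_E\Delta_JE+C\big(m(\tau)+m(\tau')\big)+n^{e+o(1)},\qquad m=\sum_{j:\,p_j=0}\xi_j,
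\end{equation}
the sum being over the allowances of $p$. Put $t=\max h_j$.
\begin{enumerate}
\item[(a)] For some $\delta>0$, the process $h\cdot\xi+F$, less the allowances of level at least $t$, has rise at most $n^{t-\delta}$.
\item[(b)] Suppose there are no such allowances and $h\cdot\xi+F$ is nondecreasing. If at some time $\xi_j\ge n^t$ for all $j$ with $h_j=t$, then these coordinates are $\gtrsim n^t$ at all later times.
\end{enumerate}
\end{lemma}

\subsection{Profiles}\label{s-profiles}

The vector $\zeta$ is constructed by revealing the large coordinates in decreasing order of size.

Let $R\subset K$ carry exponents $r_k\in(t,1]$. A vector $w\in[0,1]^I$ is \emph{$t$-balanced} if there is $\chi\in\mathbb R^K$ with $\chi=r$ on $R$, $\chi\le t$ off $R$, and
\begin{equation}\label{balance}
(\chi_k+w_i)\vee t=\chi_{k+e_i}\vee t,\qquad k\in K,\ i\in S_k .
\end{equation}
Type $i$ is \emph{grounded} if $i\in S_k$ for some $k\in R$. Join types $i$ and $l$ if $k+e_i,k+e_l\in R$ for some $k$. This divides $I$ into \emph{components}. Equation \eqref{balance} determines $w_i$ for grounded $i$, and it determines the differences of $w$ within a component. Balance is preserved when $t$ increases. It is also preserved under maxima, as one sees from the pair $(w\vee w',\chi\wedge\chi')$.

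\begin{definition}
A \emph{profile} consists of a level $t\in[\frac12,1]$, a set $R$ with exponents $r_k>t$, a $t$-balanced vector $\zeta$, numbers $z_i\ge t$, and disjoint \emph{pinned} sets of types. Each pinned set $S$ lies in one component and has a level $t_S>t$. A component is \emph{free} if it contains no grounded type and no pinned set, and we require $\min_C\zeta\le t$ for free $C$. The region $Q^\eps$ of the profile is given by
\begin{gather*}
|\log_nX_k-r_k|\le\eps\ \ (k\in R),\qquad X_k\le n^{t+\eps}\ \ (k\notin R),\\
Z_i\le n^{z_i+\eps}\ \ (i\in I),\qquad Z_S\ge n^{t_S-\eps}\ \ (S\text{ pinned}).
\end{gather*}
\end{definition}

We use only the profiles generated as follows. The \emph{initial profile} has $t=1$, $R=\emptyset$, $\zeta_i=z_i=1$ and no pinned sets.

Given a profile with $t>\frac12$ and $T\subset K\setminus R$, add $T$ to $R$ with exponent $t$. Call $w$ \emph{$T$-feasible} if $w\le\zeta$ and $w$ is $t'$-balanced for $R\cup T$, for some $t'<t$. Put
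\[
\Sigma_T=\{i:w_i<\zeta_i\text{ for every $T$-feasible }w\}.
\]
Call $T$ \emph{terminal} if no $T$-feasible vector exists or if $\Sigma_T$ meets a pinned set.

Suppose $T$ is not terminal. Choose a $T$-feasible $w^0$ that equals $\zeta$ off $\Sigma_T$. Let $\cC_T$ be the set of free components $C$ of $R\cup T$ with $\min_Cw^0=t$. None of them is contained in $\Sigma_T$, and the other free components have $\min_Cw^0<t$. For $\cP\subset\cC_T$, declare the sets $C\setminus\Sigma_T$, $C\in\cP$, pinned at level $t$. Let $\zeta(t')$ be the greatest $t'$-balanced vector below $\zeta$ whose minimum on each remaining free component is at most $t'$.

Lowering a $t_0$-balanced vector by a small $\eta$ on some free components gives a $(t_0+\eta)$-balanced vector. Applying this to $w^0$ shows that $\zeta(t')$ exists for $t'$ close to $t$, and that
\begin{equation}\label{lowered}
\{i:\zeta_i(t')<\zeta_i\}=\Sigma_T\cup\bigcup_{C\in\cC_T\setminus\cP}C .
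\end{equation}
Fix such a level $\beta<t$. The $t'\in[\frac12,\beta]$ for which $\zeta(t')$ exists and equals $\zeta$ on all pinned sets form a closed interval. On it, $\zeta(\cdot)$ solves a parametric linear program, so it is continuous, nondecreasing and piecewise affine. Put
\[
z_i(t')=\max\{t''\le\beta:\zeta_i(t'')=\zeta_i(t')\}\ \text{ if }\zeta_i(t')<\zeta_i,\qquad z_i(t')=z_i\ \text{ otherwise}.
\]
For $(T,\cP)\ne(\emptyset,\emptyset)$ this defines a new \emph{family} of profiles indexed by $t'$. For $(T,\cP)=(\emptyset,\emptyset)$, the vector $\zeta(t')$ is that of the family to which the given profile already belongs, and we continue in that family.

Until the end of Section \ref{s-descent}, fix a profile of level $\sigma$ whose region is nonempty for arbitrarily small $\eps$. Let $N$ be the set of types that are not grounded. Let $\cV$ consist of those $k$ for which $S_k$ meets $N$ and some $k+e_i$ lies in $R$. For $k\in\cV$, \eqref{balance} determines $\chi_k\le\sigma$. Define
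\begin{gather*}
a_{ki}=\chi_k+\zeta_i\ \ (i\in S_k),\qquad u_k=\max_{i\in S_k}\zeta_i,\qquad \nu_k=\chi_k+u_k,\\
c_{il}=\max_{k\in\cV:\ i,l\in S_k}(a_{ki}\wedge a_{kl}),
\end{gather*}
and, for nonempty $S\subset N$,
\[
\varphi_S=\max_{i\in S,\,l\notin S}c_{il},\qquad z_S=\max_{i\in S}z_i,\qquad\gamma_S=\varphi_S\vee z_S\ge\sigma .
\]
Here $\max\emptyset=-\infty$. Note that $k+e_i\in R$ exactly when $a_{ki}>\sigma$, and then its exponent is $a_{ki}$.

If $\zeta_i<1$ then $z_i<1$, so $Y_i\approx n$, and hence $\chi_k+\zeta_i=1$ for some $k$ with $i\in S_k$. It follows that $\zeta_i\ge1-\sigma$ on $N$. It also follows that grounded types have $\zeta_i<1-\sigma$, and $\alpha_i\approx n^{\zeta_i}$ in $Q^{\eps_n}$ when $\eps_n\to0$.

\begin{lemma}\label{lem-structure}
Let $B\subset N$ be nonempty.
\begin{enumerate}
\item[(a)] If $\min_B\zeta>\sigma\vee\varphi_B$, then $B$ contains a pinned set of level at least $\min_B\zeta$.
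\item[(b)] Suppose that $\gamma_S>\min_S\zeta$ for all nonempty $S\subset B$. Then either $\varphi_B>z_B$, or there are $k\in\cV$, $l\in B$ and $i\notin B$ with $a_{kl}=z_B<a_{ki}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t$ be the maximum of $\sigma$, $\varphi_B$ and the levels of the pinned sets contained in $B$. The construction passed through a profile of level $t$. Its components that meet $B$ lie in $B$ and are free. Since $\zeta$ only decreases, $\min_B\zeta\le t$.

(b) Suppose $\varphi_B\le t:=z_B$, and take $l_0\in B$ with $z_{l_0}=t$. The hypothesis for $S=\{l_0\}$ gives $\zeta_{l_0}<1$. Consider the profile of level $t$ in the last family in which $\zeta_{l_0}$ was lowered. Its components that meet $B$ lie in $B$, and $\zeta$ has not changed since on the component of $l_0$.

Draw an arrow from the component of $l$ to that of $i$ if, in that profile, $k+e_i\in R$ and $\chi_k+\zeta_l=t$ for some $k$. Suppose that $\zeta_l$ has not changed since. Then neither has $\zeta_i$: otherwise $a_{kl}>t$, whereas $k+e_l$ has exponent at most $t$. So $\zeta$ is unchanged on the union $O$ of the components reachable from $l_0$ within $B$.

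An arrow from $O$ that leaves $B$ gives the conclusion. Suppose there is none. Every $j\in O$ has $z_j\le t$, so $\zeta_j(t)$ is strictly below its value in the parent of the family. In particular, the components in $O$ are free. Each has $\gamma_C\le t$, so $\min_C\zeta<t$ by hypothesis. Therefore $\zeta(t)$ can be increased slightly on $O$ without violating any constraint. This contradicts its maximality.
\end{proof}

\subsection{Fluctuations of the Filling Rates}\label{s-fluct}

Let $\eps_n\to0$ and consider a visit to $Q^{\eps_n}$. A time in the visit is \emph{settled} if the visit began at least one time unit earlier. Put
\[
\kappa=1\vee\max_{i\in N}\alpha_in^{-\zeta_i}.
\]

\begin{proposition}\label{prop-fluct}
During a visit, $\int_J\kappa\lesssim1$ whenever $|J|\le1$. On intervals of settled times,
\begin{equation}\label{kappa}
\int_J\kappa\lesssim|J|+n^{-\sigma}\sqrt{n|J|},\qquad\text{and}\qquad\alpha_i\lesssim n^{\zeta_i}\ \text{ if }\zeta_i<\sigma.
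\end{equation}
\end{proposition}

The proof starts from the trivial bound $\alpha_i\le Cn$ and improves the exponent continuously.

\step{1} \emph{An auxiliary network.} For $\theta>0$, the $\theta$-network has a population $\bar X_k$ for each $k\in\cV$, empty at the start of the visit. A unit is born in $k$ via $i$ whenever a type $i$ departure takes a real server to $k$. The birth is refused if $\nu_k=1$ and $\bar X_k\ge n^{(\chi_k-\theta)^+}$. A unit is removed by $i\in S_k\cap N$ at rate $\lambda_in/(\bar V_i\vee1)$, where $\bar V$ is computed from $\bar X$. It is removed by grounded types and by departures at the true rates.

Removal rates decrease as the populations grow. So the networks can be coupled to lie below $X$ and to increase as $\theta$ decreases. It suffices to bound their filling rates, and we drop the bars until the end of the proof.

Lemma \ref{lem-flow}(a), applied up to the first violation, gives
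\begin{equation}\label{cap}
X_k\lesssim n^{(\chi_k-\theta)^+},\qquad k\in\cV.
\end{equation}
Indeed, a population with $\nu_k<1$ is at most $\ell$ plus $n^{\nu_k-1+o(1)}$ times the bound on $V_i$, for $i\in S_k$ with $\zeta_i=u_k$.

Let $\tilde Y_i$ count type $i$ arrivals, including those that find no unit, minus births via $i$. Its drift is $\lesssim n^{z_i}$. Denote its martingale part by $M_i$.

\step{2} \emph{The inductive statement.} Put $y_S=\min_S\zeta+\theta$ and $y_i=\zeta_i+\theta$. A \emph{$\theta$-cluster} is a minimal nonempty $S\subset N$ with $\gamma_S\le y_S$. This inequality passes to nonempty intersections, so the $\theta$-clusters are disjoint. We prove the following for every $\theta>0$.

\smallskip
$(\mathrm H_\theta)$ \emph{For each $\delta>0$, from time $n^{\delta-\theta}$ after the start of the visit, the $\theta$-network satisfies $\alpha_i\lesssim n^{y_i}$ if $i$ is in no $\theta$-cluster, and}
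\[
\int_J\alpha_i\lesssim n^{y_i}\big(|J|+n^{-y_C}\sqrt{n|J|}\big)\quad\text{\emph{if $i$ is in the $\theta$-cluster $C$}.}
\]

This implies the proposition. Every cluster has $y_C\ge\sigma$, so letting $\theta\to0$ gives \eqref{kappa}. Also $y_C\ge1-\sigma+\theta$, whence $2y_C\ge1+\theta$. So the times in $[n^{\delta-\theta},n^{2\delta-\theta}]$ contribute $\lesssim n^{2\delta}$ to $\int\kappa$. Summing over a grid of $\theta$ gives the first assertion.

The statement $(\mathrm H_\theta)$ is trivial for $\theta\ge1$, and it passes to decreasing limits of $\theta$. It remains to deduce $(\mathrm H_{\theta'})$ from $(\mathrm H_\theta)$ for $\theta'=\theta-\eta$ and all small $\eta$.

Keep $y$ defined by $\theta$, and work in the $\theta'$-network. Let $\omega>0$ be smaller than every nonzero difference among the finitely many exponents compared below, and let $\eta$ be much smaller than $\omega$. Call the $\theta$-clusters \emph{old} and the $\theta'$-clusters \emph{new}. The new clusters are the minimal sets with $\gamma_S<y_S$. An old cluster that meets a new one is contained in it. Let $P_0$ be the set of types in $N$ that lie in no new cluster.

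New clusters with $y_C>1$ and old clusters with $y_C\ge1$ are singletons, for which the bound $\alpha_i\le Cn$ suffices. We leave them aside. Then $y_i\le1$ on new clusters and on $P_0$, and $y_i<1$ on old clusters.

\step{3} \emph{An inequality for cuts.} Let $P$ be (i) a new cluster, (ii) an old cluster, or (iii) $P_0$. Fix $\vt\in(\theta',\theta)$, $0<\eta_0<\theta-\vt$, and an arbitrarily small $\delta>0$. Define
\[
W_i(J)=\sum_{j\in N\setminus P}n^{c_{ij}-\zeta_j-\vt+\delta}\int_J\alpha_j,\qquad W=\sum_{i\in P}W_i .
\]
Let $\cM$ consist of those $k\in\cV$ for which $u_k$ is attained in $P$ and $\chi_k\ge\theta$; in case (ii) we require $\chi_k>\theta$. We prepare to apply Lemma \ref{lem-glue} to $(X_k)_{k\in\cM}$, with $h_k=\chi_k-\vt$ and $f_k=h_k-\eta_0$.

Fix $p$. Put $d_k=h_k-p_k$, and $d_i=\min\{d_k:a_{ki}=1\}$ for $i\in P$. By \eqref{cap}, populations with $a_{ki}<1$ contribute negligibly to $V_i$ at this scale. So, near $p$,
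\[
\alpha_i\ge n^{\zeta_i+\vt+d_i-2\eps}\ \text{ if }d_i>0,\qquad\alpha_i\le n^{\zeta_i+\vt+d_i+2\eps}\ \text{ if }d_i<\eta_0 .
\]
A number $v\in(0,\eta_0)$ other than the $d_k$ defines the \emph{cut} $\cB=\{k:d_k>v\}$, $B=\{i\in P:d_i>v\}$. In cases (i) and (ii), call the cut \emph{full} if $\cB=\cM$. We claim that every nonempty cut that is not full satisfies
\begin{equation}\label{cut}
\Delta_JX_{\cB}\ge n^{\Gamma-o(1)}|J|-\Delta_JM_B-W_B(J)-n^{e+o(1)} .
\end{equation}
Here $\Gamma\ge\sigma$, and $\Gamma\ge\gamma_B$ if $B\ne\emptyset$. In case (i), $\Gamma\ge y_P$ and $W_B$ is to be read as $W$. In case (ii), $\Gamma>y_P$ and $e=\eta$. Otherwise $e=0$. For a full cut, \eqref{cut} holds with $-n^{\gamma_P+o(1)}|J|$ as its first term.

To prove this, consider $X_{\cB}+\tilde Y_B$. Apart from nonnegative jumps, it changes only through the following contributions of the individual $k$. The number $g>0$ depends on $p$ and $\delta$ but not on $\eps$.

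If $k\in\cB$, each $j\notin B$ contributes its births minus its removals. For $j\in P$ or $j$ grounded, the removal rate is at most $n^{a_{kj}-g}$. So the net rate is $\gtrsim n^{a_{kj}}$ when $a_{kj}>\sigma$. Removals by departures have rate $\lesssim n^\sigma$. If $j\in N\setminus P$, a cluster $C\ni j$ disjoint from $P$ has $\gamma_C\ge a_{kj}\ge y_C+\chi_k-\theta$. So in case (iii) there is no such $j$. In case (ii) it lies in no old cluster, and by $(\mathrm H_\theta)$ it removes units at rate $\lesssim n^{\gamma_P+\eta}$. In case (i), and for full cuts, its removals are covered by $W$.

If $k\in\cM\setminus\cB$, each $i\in B$ contributes its removals minus its births. The removal rate is at least $n^{a_{ki}+g}$, and the birth rate is $\lesssim n^{a_{ki}\vee\sigma}$.

If $k\notin\cM$, the types in $\Lambda=B\cap S_k$ again contribute removals minus births. Let $a$ and $a'$ be the largest $a_{ki}$ over $\Lambda$ and over $S_k\setminus\Lambda$.
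\begin{itemize}
\item Suppose $a\ge a'$. Then $\chi_k\le\theta$ and no birth is refused. Among units born in $J$, the contribution is at least the number born via other types, less those removed otherwise, less those still present. By Lemma \ref{lem-flow}(a), the last two numbers total at most $(n^{a'-g}+n^{\sigma})|J|+W_\Lambda(J)+n^{e+o(1)}$. So there is a gain of rate $\gtrsim n^{a'}$ if $a'>\sigma$.
\item Suppose $a<a'$. Apply Lemma \ref{lem-flow}(b) with $u=u_k+\vt+v$. Refused births do no harm, since $X_k\ge n^{\nu_k-u}$ at such times. The complement of $G$ has measure at most $n^{-u}\sum_j\int_J\alpha_j$, summed over $j\in S_k\cap N\setminus P$. Hence there are at least $n^{a+g}|J|-W_\Lambda(J)-\ell$ removals. We used $a+\zeta_j-u_k\le a\wedge a_{kj}$, and also $a<u_k+\theta$, which follows from $k\notin\cM$ and the cluster inequalities.
\end{itemize}

Thus, up to the errors in \eqref{cut}, all losses have rate $\lesssim n^{\sigma\vee z_B}$, except for the term $n^{\gamma_P+\eta}$ in case (ii). If $B$ is a nonempty proper subset of a cluster, or a nonempty subset of $P_0$, then Lemma \ref{lem-structure}(b) applies. Either alternative there supplies a gain of rate $\gtrsim n^{\gamma_B}$ that exceeds the losses by a power of $n$. Moreover $\gamma_B\ge y_B$, strictly in case (ii). In the remaining cases $B=\emptyset\ne\cB$, or $B=P$ and $\cB\ne\cM$. Then some $k\in\cM$ gives a gain of rate $\gtrsim n^{\nu_k}$, and $\nu_k\ge y_P+\chi_k-\theta$. This proves the claim.

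\step{4} \emph{Consequences of the cut inequality.} Integrating \eqref{cut} over $v$ bounds $-\Delta_J\sum_kd_kX_k$. The bound contains the noise $\sum_id_iM_i$, which we split into allowances.

Order $P$ by increasing $\zeta_i$. For $i\in P$, let $S$ be the set of types connected to $i$ by pairs with $c_{jl}\ge y_i$; in case (ii) use $c_{jl}>y_i$. If $S$ contains an earlier member of $P$, make one of them the parent $\pi(i)$. Otherwise $i$ is a root, and we put $d_{\pi(i)}=0$. Then
\[
\sum_id_iM_i=\sum_i(d_i-d_{\pi(i)})M^{(i)},
\]
where $M^{(i)}$ sums $M_j$ over $i$ and its descendants. By minimality, the only root of a cluster is its first member. For a root of $P_0$, either $S\not\subset P_0$ or $z_S\ge y_i$.

Consequently, if $d_i\ne d_{\pi(i)}$, some cut has $\Gamma\ge y_i$, and $\Gamma\ge y_i+\omega$ in case (ii). The one exception is the root of a cluster when a full cut is present. Use the allowance
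\[
(d_i-d_{\pi(i)})M^{(i)}(\tau)-n^{y_i-\delta}\tau ,
\]
with $y_i+\omega$ in place of $y_i$ in case (ii). By \eqref{amgm}, its level lies below the ranges of the coordinates that determine $d_i$ and $d_{\pi(i)}$. So the assignment is consistent.

For a cluster $P$, let $U_P$ be the sum of the $X_k$, $k\in\cM$, with the largest possible exponent $\chi_k=1-\min_P\zeta$. Put $x_\vt=n^{1-y_P+\theta-\vt}$. Lemma \ref{lem-glue} gives three conclusions.

\smallskip
(T1) \emph{In case (i), if $U_P\ge|K|x_\vt$ on $J$, then the time in $J$ at which $X_k\le n^{f_k}$ for some $k\in\cM$ is $\lesssim n^{\delta-y_P}(x_\vt+W(J))$.}

Indeed, no full cut occurs. Take $h\cdot\xi+F$ to be $n^{y_P-\delta}$ times this occupation time, minus $W$.

\smallskip
(T2) \emph{In cases (i) and (ii), if $U_P\le x_{\vt+\eta_0}$ on $J$, then}
\[
\Delta_JU_P\ge-\Delta_JM_P-W(J)-n^{\gamma_P+\delta}|J|-n^{1-y_P+2\delta}.
\]
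Indeed, the terms of $U_P$ have $d_k=\eta_0$, and the root contributes $\eta_0M_P$. Apply the lemma to the other coordinates, with $h\cdot\xi+F=-\eta_0(U_P+M_P+W+n^{\gamma_P+\delta}\tau)$.

\smallskip
(T3) \emph{In case (ii), once $U_P\ge|K|x_\vt$ has held for time $n^{1-2y_P}$, we have $X_k\gtrsim n^{\chi_k-\vt}$ on $\cM$ for as long as it continues to hold. In case (iii) the same bound holds after time $n^{\delta-\theta'}$, provided that}
\begin{equation}\label{Wsmall}
W_i(J)\lesssim n^{c_i-\delta}|J|+\sqrt{n|J|},\qquad c_i=\max_{j\in N\setminus P}c_{ij}.
\end{equation}

To see this, feed $W_i$ into a fluid queue with service rate $n^{c_i-\delta/2}$. The output rate is dominated by the gain of any cut containing $i$. By \eqref{Wsmall} and \eqref{amgm}, the queue content has increments $\lesssim\sqrt{n|J|}$ in absolute value, so it may be added to $M_i$. In case (ii), $(\mathrm H_\theta)$ gives
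\begin{equation}\label{Wprior}
W(J)\lesssim n^{\theta-\vt+\delta}\big(n^{\gamma_P}|J|+\sqrt{n|J|}\big),
\end{equation}
because $c_{ij}\le\gamma_C\le y_C$ when $j$ lies in another old cluster $C$. The margin $\omega$ then permits the same splitting.

Now take $h\cdot\xi+F$ to be the occupation time in (T1), multiplied by $n^{y_P+\omega/2}$ in case (ii) and by $n^{\sigma-\delta}$ in case (iii). By Lemma \ref{lem-glue}(a), within a small fraction of the stated delay there is a time at which all coordinates exceed $n^{f_k}$. By part (b), with $\vt+\eta_0$ in place of $\vt$, those with the largest $\chi_k$ stay $\gtrsim n^{f_k}$. Remove them from $\cM$ and repeat. Since $\eta_0$ is arbitrary, (T3) follows.

\step{5} \emph{A new cluster.} Let $P$ be a new cluster and $y=y_P$. Take $W$ with $\vt=\theta'$, and put
\[
\Phi(J)=n^{y-\eta}|J|+\sqrt{n|J|}+W(J).
\]
In this step and the next we suppress factors $n^{C\delta}$, since $\delta$ is arbitrary. We claim that
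\begin{equation}\label{cluster}
\int_J\alpha_i\lesssim n^{y_i-y}\Phi(J),\qquad i\in P .
\end{equation}
For $|J|\le n^{1-2y}$ this follows from $(\mathrm H_\theta)$, so suppose $J$ is longer.

Divide $J$ into equal windows of length at most $n^{1-2y+2\eta-4\delta}$. In each, let $\Psi\ge0$ be the process $-M_P-W-n^{\gamma_P+\delta}\tau$, started at zero and reflected at zero. It stays below $n^{1-y+\eta-\delta}$. So (T2), with $\vt+\eta_0$ close to $\theta'$, gives $U_P\ge\Psi-n^{1-y+2\delta}$.

Upward unit jumps of $\Psi$ occur at rate $\approx n$. Apply It\^o's formula to the convex function that equals $\psi^2$ on $[0,2x]$ and is affine afterwards. This gives
\[
|\{\tau\in J:\Psi\le x\}|\lesssim x\Phi(J)/n,\qquad x\ge1 .
\]
Take $x=x_\vt$ and cut the windows into blocks of length $x^2/n$. If $\Psi\le xn^\delta$ somewhere in a block, then $\Psi\le2xn^\delta$ throughout the next one. So there are $\lesssim\Phi(J)/x$ such blocks. Apply (T1) to each run of the other blocks. Since $x\ge n^{1-y}$, we obtain for every $\vt\in(\theta',\theta)$
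\begin{equation}\label{lowtime}
|\{\tau\in J:X_k\le n^{\chi_k-\vt}\text{ for some }k\in\cM\}|\lesssim n^{\theta-\vt-y}\Phi(J).
\end{equation}
Outside this set $\alpha_i\le Cn^{\zeta_i+\vt}$. Summing over a grid of $\vt$ proves \eqref{cluster} for $\alpha_i\wedge n^{y_i}$.

By $(\mathrm H_\theta)$, this suffices unless $i$ lies in an old cluster $C\subset P$. In that case use blocks of length $b=n^{1-2y_C}$. Each contributes $\lesssim n^{y_i}b$ to $\int\alpha_i$. Suppose that $\alpha_i>n^{y_i}$ at some time in a block. By (T3) for $C$, we had $U_C\le|K|n^{1-y_C+\delta}$ at most $b$ earlier. By (T2) for $C$ and \eqref{Wprior}, used with $\theta-\vt=O(\delta)$, a fall from $n^{1-y_C+3\delta}$ to that value takes time at least $bn^{-C\delta}$. This time is counted in \eqref{lowtime} with $\vt=\theta-3\delta$, for $J$ extended by two blocks. So such blocks have total length $\lesssim n^{-y}\Phi(J)$, and \eqref{cluster} follows.

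\step{6} \emph{Closing the induction.} Estimate \eqref{Wprior} also holds for new clusters. Hence \eqref{cluster} gives
\[
\int_J\alpha_j\lesssim n^{\zeta_j+\theta'}\big(|J|+n^{2\eta-y_C}\sqrt{n|J|}\big)
\]
for $j$ in a new cluster $C$. Since $c_{ij}\le y_C-\omega$ for $i\notin C$, this implies \eqref{Wsmall} for $P_0$ and every $\vt>\theta'$. By (T3), $\alpha_i\lesssim n^{\zeta_i+\theta'}$ on $P_0$.

Return to a new cluster $P$. The types in $P_0$ now obey a pointwise bound, and those in other new clusters have the margin $\omega$. Therefore $W(J)\lesssim n^{y_P-\eta}|J|+\sqrt{n|J|}$. With this, \eqref{cluster} is the bound required in $(\mathrm H_{\theta'})$. All delays are $\lesssim n^{\delta-\theta'}$, because $n^{1-2y_C}\le n^{-\theta}$. Proposition \ref{prop-fluct} is proved. \qed

\subsection{Descent within a Profile}\label{s-descent}

Put $A_0=3+\max_k\sum_ik_i$ and
\[
\Pi(\tau)=n^{-A_0}\int_0^\tau1\{\min_kX_k<n^{0.9}\},\qquad L=\sum_{k\in R}r_kX_k+\sigma X_{K\setminus R}+\zeta\cdot Z+\Pi .
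\]

\begin{proposition}\label{prop-descent}
For each of the following assertions there are $\eps,\delta>0$ such that it holds during visits to $Q^\eps$.
\begin{enumerate}
\item[(a)] $\Delta_JL\le n^{\sigma-\delta}$ whenever $|J|\le1$.
\item[(b)] If $\sigma=\frac12$, then $L$ has rise at most $n^{\sigma-\delta}$ at settled times.
\item[(c)] Let $\sigma>\frac12$, $T\subset K\setminus R$ and $T'=K\setminus(R\cup T)$, and fix $\beta<\sigma$ sufficiently close to $\sigma$. Consider the settled times at which $X_k\ge n^{\sigma-\eps}$ on $T$ and $X_k\le n^{\beta+\eps}$ on $T'$. If $T$ is not terminal, require also $Z_{\Sigma_T}\ge n^{\sigma-\eps}$. On this set, $L-(\sigma-\beta)X_{T'}$ has rise at most $n^{\beta-\delta}$.
\end{enumerate}
\end{proposition}

We may let the tolerance in the statement tend to zero, and we reuse $\eps$ for the tolerance in Lemma \ref{lem-glue}. That lemma is applied to $(X_k)_{k\notin R}$, with $f_k=\chi_k^+$ on $\cV$, $f_k=0$ elsewhere, and $h_k=\sigma$. Coordinates with $f_k=\sigma$ keep the fixed exponent $\sigma$.

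In (c), the coordinates in $T$ keep the exponent $\sigma$, and $h_k=\beta$ on $T'$. If $f_k=\sigma$ for some $k\in T'$, then $u_k\le1-\sigma<\sigma$. In that case $X_k\gtrsim n^\sigma$ by \eqref{kappa} and Lemma \ref{lem-flow}(c), and there is nothing to prove.

It remains to establish \eqref{leaf} near each $p$. We omit from the displays the errors $C(m(\tau)+m(\tau'))+n^{o(1)}$ that it permits.

\step{1} \emph{Potentials and moves.} Extend $p$ by $p=r$ on $R$, and put
\[
w_i=1-\max_{k:\,i\in S_k}p_k,\qquad s_i=\zeta_i-w_i\ge0,\qquad g_k=p_k-w\cdot k .
\]
Call $i$ \emph{capped} if $i\in N$ and $s_i=0$. Grounded types also have $s_i=0$. Near $p$ we have $\alpha_i\ge n^{w_i-2\eps}$ for all $i$. We have $\alpha_i\le n^{w_i}\kappa$ for capped $i$, and $\alpha_i\le n^{w_i+2\eps}$ for the others.

Call $k$ \emph{small} if $p_k=0$ and \emph{large} otherwise. A large $k$ is \emph{resting} if $k\notin R$ and $p_k=f_k$. Always $X_k\le n^{p_k+\eps}$, and $X_k\ge n^{p_k-\eps}$ for large $k$ that are not resting. For resting $k$, Lemma \ref{lem-flow}(c) gives $X_k\gtrsim n^{p_k-\delta}$ at settled times with $\kappa\le n^\delta$, for small $\delta$. If $u_k<\sigma$, it gives $X_k\gtrsim n^{p_k}$ at all settled times.

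Let $M_i$ now be the martingale part of type $i$ arrivals minus departures. Types with $s_i>0$ are not blocked near $p$, so
\begin{equation}\label{identity}
\Delta_J(p\cdot X+\zeta\cdot Z)=\Delta_J(g\cdot X)-\sum_is_i\mu_i\int_J(Z_i-\sqrt n\log n)-s\cdot\Delta_JM .
\end{equation}

A \emph{move} is either a single step of a server, or a pair of steps $k+e_i\to k\to k+e_l$ with $k$ small. The \emph{height} of the edge $\{k,k+e_i\}$ is $w\cdot(k+e_i)$. The \emph{exponent} $f$ of a move is the potential $g$ of its source plus the least height of its edges. A move is uphill or downhill according to the change of potential. The reverse of an uphill move has exponent $f$ plus that change. By Lemma \ref{lem-flow}(a), a move occurs at most
\begin{equation}\label{movecount}
n^{f+C\eps}\int_J\kappa+\ell
\end{equation}
times during $J$. The factor $\kappa$ can be omitted if the move contains no arrival of a capped type, or if it is a pair with $w_l\ge w_i$.

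For each value $\gamma$ of $g$, consider the number of servers in large configurations with potential at least $\gamma$. It decreases when a server passes from there to a potential below $\gamma$, possibly through small configurations. Let $\cD(J)$ count the passages made within $J$, summed over $\gamma$. A passage in the opposite direction either contains a departure from a small configuration, or begins with an uphill move that ends in a large configuration or with an arrival. Only such uphill moves are considered below. Summing over $\gamma$,
\begin{equation}\label{updown}
\Delta_J(g\cdot X)\le-c\cD(J)+C\,\#\{\text{uphill moves in }J\}+n^{2\eps}|J| .
\end{equation}

\step{2} \emph{Two lower bounds.} Let $D$ be the largest exponent of a downhill move with a large source. If $D>0$, $\delta$ is small and $\eps$ is much smaller, then
\begin{equation}\label{weak}
\cD(J)\ge n^{D-3\delta}\Big(|J|-n^{-\delta}\int_J\kappa\Big).
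\end{equation}
This holds at settled times, and at all times if $D>\sigma$.

For a single step, count its occurrences while $\kappa\le n^\delta$. Consider a pair through $k$ whose source has potential $\gamma$, and put $\Lambda=\{l:g_{k+e_l}<\gamma\}$. Replace the source by $k+e_j$, where $j\notin\Lambda$ maximizes $w_j$. This does not decrease the exponent. If $g_{k+e_j}>g_k$, use the single step to $k$. Otherwise $p_{k+e_j}\le w_j$, and Lemma \ref{lem-flow}(b) gives \eqref{weak}. By \eqref{balance}, a downhill move with a resting source has exponent at most $\sigma$. So settled times are not needed when $D>\sigma$.

The second bound loses no fixed power of $n$. Suppose $a_{ki},a_{kl}>\sigma$ and $s_i>s_l$, and put $a=a_{ki}\wedge a_{kl}$. There is $g_0>0$, depending only on $w$, such that
\begin{equation}\label{strong}
\cD(J)\ge n^{a_{ki}\wedge(a_{kl}+g_0)-o(1)}\Big(|J|-n^{\sigma-g_0-a}\int_J\kappa\Big).
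\end{equation}
To prove it, let $\gamma=g_{k+e_i}=\chi_k+s_i-w\cdot k$. If $g_k<\gamma$, count the departures from $k+e_i$ to $k$. If $g_k\ge\gamma$ and $k$ is large, then $k$ is not resting, and type $l$ arrivals at $k$ have rate at least $n^{a_{kl}+s_i-s_l-3\eps}$.

Otherwise $k$ is small and $\chi_k+s_i\le0$. Define $\Lambda\ni l$ as above. A capped $j\notin\Lambda$ has $a_{kj}+s_i\le p_{k+e_j}$, so $k+e_j\notin R$ and
\[
\zeta_j\le\sigma-a_{ki}+w_i<w_i .
\]
Hence $u'=\max_{j\notin\Lambda}w_j$ is attained at a type that is not capped, and the corresponding source has exponent at least $a_{ki}+u'-w_i$. Apply Lemma \ref{lem-flow}(b) to this source. Take $u=u'+2\eps$ if $w_l\le u'$, and $u=(u'+w_l)/2$ otherwise. The excluded times have measure at most $Cn^{\sigma-a_{ki}+w_i-u}\int_J\kappa$. Either $a_{kl}<a_{ki}$, or $w_l>w_i$ and $u\ge(w_i+w_l)/2$. In both cases \eqref{strong} follows.

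\step{3} \emph{Uphill moves with $f\ge\sigma$.} We show that their number is at most
\begin{equation}\label{bigmoves}
o(\cD(J))+n^{\sigma-g_1}\int_J\kappa
\end{equation}
for some $g_1=g_1(p)>0$.

First, $\kappa$ can be omitted from \eqref{movecount} for these moves. Suppose the move ends with an arrival of a capped type $l$ at $k$. Its target lies in $R$ and has potential $\chi_k-w\cdot k$. This exceeds neither the potential of $k$ nor that of any $k+e_i\in R$. So the move is a pair with source outside $R$, and $f\ge\sigma$ forces $w_l\ge w_i$.

If $f=\sigma$, then $D>\sigma$, and we multiply \eqref{weak} by a suitable negative power of $n$. If $f>\sigma$ and the move is a single step, its target is not resting, and the reverse step is more frequent by a power of $n$. If $f>\sigma$ and the move is $k+e_l\to k\to k+e_i$, then $s_i>s_l$ and $f=a_{kl}\wedge(a_{ki}-s_i+s_l)$. Scaling \eqref{strong} down to the rate $n^{f+g_0/2}$ gives \eqref{bigmoves}, with $g_1$ depending only on $w$.

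\step{4} \emph{The noise, and the proof of (a).} Order $N$ by increasing $\zeta_i$. If $\zeta_i>\sigma$, let $S$ be the set of types connected to $i$ by pairs with $c_{jl}\ge\zeta_i$. If $S$ contains an earlier member of $N$, make one of them the parent $\pi(i)$. All other types are roots, with $s_{\pi(i)}=0$. As before, $s\cdot M=\sum_i(s_i-s_{\pi(i)})M^{(i)}$.

Call $i$ \emph{displaced} if $\zeta_i>\sigma$ and $s_i\ne s_{\pi(i)}$. For such $i$, either $s$ is not constant on $S$, and \eqref{strong} applies with $a\ge\zeta_i$; or $i$ is a root and $s$ is a positive constant on $S$. In the second case $S\subset N$, and by Lemma \ref{lem-structure}(a) it contains a pinned set of level at least $\zeta_i$. In both cases \eqref{identity} contains a negative drift of size $\gtrsim n^{\zeta_i}$, up to an error $n^{\sigma-g_0}\int_J\kappa$. We use the allowance
\begin{equation}\label{tree}
-(s_i-s_{\pi(i)})M^{(i)}(\tau)-n^{\zeta_i-o(1)}\tau,\qquad\text{of level }1-\zeta_i,
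\end{equation}
with the $o(1)$ tending to zero slowly enough. For a root with $\zeta_i\le\sigma$ and $s_i>0$ we use
\begin{equation}\label{root}
-s_iM^{(i)}(\tau)-n^{w_i+s_i/2}\tau,\qquad\text{of level }1-w_i-s_i/2 .
\end{equation}
Its rate is at most $n^{\sigma-s_i/2}$. These allowances are consistent, and their levels are below $\sigma$.

If $\sigma=\frac12$, types with $\zeta_i=\frac12$ have $s_i=0$, so $s\ne0$ forces a displaced type. Thus the term $\sqrt n\log n$ in \eqref{identity} is always harmless.

Moves with $f<\sigma$ are bounded by \eqref{movecount}. So \eqref{leaf} holds with the extra error $n^{\sigma-g}\int_J\kappa$, for some $g=g(p)>0$. Let $\delta_n\to0$, and subtract $n^{\sigma-\delta_n}\int\kappa$ from $F$. Lemma \ref{lem-glue} and Proposition \ref{prop-fluct} give
\[
\Delta_JL\le n^{\sigma-\delta}+n^{\sigma-\delta_n+o(1)}\qquad\text{for }|J|\le1 .
\]
Since $\delta_n$ is arbitrary, (a) follows.

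\step{5} \emph{Settled times.} For (b) and (c), the extra error must be covered by allowances. Add $n^\sigma\int\kappa$ to \eqref{tree}. By \eqref{kappa}, this does not change its level.

Let $\bar w$ be the vector that $w$ would be if the roots with $\zeta_i\le\sigma$ kept their values and no type were displaced. It depends only on $p\vee(1-\sigma)$. Computing potentials with $\bar w$, list the following transitions when they are uphill and have $0<f\le\sigma$:
\begin{itemize}
\item all pairs $k+e_i\to k\to k+e_l$, whether or not $k$ is small;
\item all departures into a $k$ with $f_k>0$, evaluated as if $p_k=f_k$.
\end{itemize}
For each of them choose $\delta$, much smaller than its change of potential and than the positive numbers among the $\zeta_i-\sigma$. Assign the allowance
\begin{equation}\label{moveallow}
n^{f+\delta}\int_0^\tau\kappa-n^{f+3\delta}\tau .
\end{equation}
By \eqref{kappa}, it has level $f-\delta+1-2\sigma<f\wedge(1-\sigma)$. Apart from $\bar w$, it depends only on coordinates with $p\ge f$, so it is consistent. If $\sigma>\frac12$, also assign
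\begin{equation}\label{termallow}
n^{\sigma-4.4\delta}\int_0^\tau\kappa-n^{\sigma-3.5\delta}\tau,\qquad\text{of level }1-\sigma,
\end{equation}
where $\delta$ is sufficiently small as a function of $\bar w$.

If some type is displaced, \eqref{tree} covers the extra error, and its drift dominates the rates of all these allowances. So \eqref{leaf} holds. Suppose from now on that no type is displaced, so $w=\bar w$.

For a listed transition, one of the moves along its reverse is downhill with exponent at least $f$ plus the change of potential. So \eqref{weak}, with $3\delta$ in place of $\delta$, pays for the negative term in \eqref{moveallow}. The positive term covers \eqref{movecount}.

The other uphill moves with $0<f\le\sigma$ are single steps. Each is dominated pointwise by its reverse, as we now check. An arrival of a capped type with $\zeta_l\ge\sigma$ would have $f\ge\sigma$, which Step 3 excludes. So the move has rate at most $n^{f+C\eps}$, by \eqref{kappa}. The reverse has the larger rate unless the move is an arrival $k\to k'=k+e_l$ with $k'$ resting and $u_{k'}=\zeta_i\ge\sigma$. In that case $w_l<\chi_{k'}\le1-\sigma$, so $l$ is grounded. By \eqref{balance}, $k+e_i$ has exponent $\chi_{k'}+\zeta_i-\zeta_l>p_k+\zeta_i\ge\sigma$. This gives $\chi_k>p_k$, contradicting $p_k\ge f_k$.

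Now let $\sigma>\frac12$, in the setting of (c). We claim that
\begin{equation}\label{dissip}
D\ge\sigma\qquad\text{or}\qquad\sum_is_iZ_i\gtrsim n^\sigma .
\end{equation}
Suppose $t:=D\vee\beta<\sigma$. Put $\chi'_k=p_k$ for large $k$. For small $k$, choose $i$ maximizing $p_{k+e_i}$. Put $\chi'_k=p_{k+e_i}-w_i$ if this maximum exceeds $t$, and $\chi'_k=-1$ otherwise. If some small $k$ had $\chi'_k>0$, or if \eqref{balance} failed for $(w,\chi')$ at level $t$, there would be a downhill move with exponent above $t$. So $w$ is $T$-feasible, and $s>0$ on $\Sigma_T$. Since $w$ and $\zeta$ are both balanced, $s$ is constant on components. So $s>0$ on every pinned set that meets $\Sigma_T$. This proves \eqref{dissip}.

By \eqref{dissip} and \eqref{weak}, a negative drift $2n^{\sigma-3.5\delta}$ is available at the cost of $2n^{\sigma-4.5\delta}\int_J\kappa$. It pays for the rates in \eqref{root} and \eqref{termallow}, for $\sqrt n\log n$, and for $\Pi$. The positive part of \eqref{termallow} covers this cost, the moves with $f\le0$, and \eqref{bigmoves} for $f>\sigma$. Hence \eqref{leaf} holds. For $\beta$ close to $\sigma$, no allowance has level at least $\beta$, and (c) follows.

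Finally let $\sigma=\frac12$, so that $s=0$. If $D>0$, the remaining terms are at most $n^{C\eps}\int_J\kappa\lesssim n^{C\eps}(|J|+|J|^{1/2})$. By \eqref{weak}, a negative drift $n^{\delta/2}$ is available at the cost of $n^{-\delta/2}\int_J\kappa$, and \eqref{leaf} follows.

\step{6} \emph{The slow case: $\sigma=\frac12$, $s=0$ and $D\le0$.} There are no allowances here. We must show that $\Delta_J(g\cdot X+\Pi)\le0$, up to the permitted errors. Choose $\delta$ small as a function of $p$, and $\eps$ much smaller. Put $h=n^{-\delta}$.

Call $k$ \emph{stable} if $w_i=0$ for all $i\in S_k$. A server leaves an unstable configuration within time $o(h)$. Call the following steps \emph{rare}:
\begin{itemize}
\item a departure from a small configuration;
\item an arrival into a small configuration, or out of a small stable one;
\item a move between large configurations of different potentials.
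\end{itemize}
Since $D\le0$, every rare move with a large source has $f\le0$, and no departure leads from a large configuration to a small stable one. By \eqref{movecount} and \eqref{kappa}, a subinterval of length $O(h)$ contains at most $\ell$ rare steps. The only exceptions are $O(m(\tau))$ steps at the start of $J$.

Observe a server at those multiples of $h$ at which it is stable. Missing an observation requires a departure in the preceding window, which has probability $O(h)$. So the gaps between observations are at most $Ch$, with $C$ depending on $A_1$. A \emph{transition} $k\to k'$ is a pair of consecutive observations of a server.

\emph{Transition probabilities.} Tag a server, and let $V'$ count the other available servers. Compare with the system from which the tagged server has been deleted. With respect to the law of that system and Lebesgue measure on the tagged jump times, a given tagged path has density
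\begin{equation}\label{cavity}
\prod_{\text{its arrivals}}\frac{\lambda_in}{V_i'+1}\ \prod_{\text{its departures}}\mu_ik_i\cdot\exp\Big(-\int\mu\cdot k\Big)\prod\frac{V'_i}{V'_i+1}.
\end{equation}
The last product runs over the other arrivals for which the tagged server is available.

Call a period of length $Ch$ \emph{regular} if the following hold on it: the bounds of Step 1 on $\alpha$; the concentration bound for arrival counts; and the bound $n^{w_i+C\eps}$ on both $\int\alpha_i$ and the sum of $1/(V_i+1)$ over type $i$ arrivals. Periods inside $J$ are regular. Adding or deleting one server changes only the constants.

On a regular period, let $\varrho$ be the supremum over time of the integral of \eqref{cavity} for an initial segment of a path. Appending a type $i$ arrival multiplies $\varrho$ by at most $n^{w_i+C\eps}$. Appending a type $i$ departure multiplies it by at most $n^{-w_i+C\eps}$, because the last product in \eqref{cavity} limits the next holding time. Paths with more than a bounded number of steps are negligible. So a server that starts at $k$ crosses a given edge of height $H$ within a regular period with probability at most
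\begin{equation}\label{upper}
n^{H-w\cdot k+C\eps}.
\end{equation}

For a lower bound, repeatedly add to an unstable $k$ a type $i\in S_k$ with maximal $w_i$, by a fixed rule, until a stable $\hat k$ is reached. Given an edge $\{k,k'\}$ of height $H$, consider the path that descends from $\hat k$ to $k$, crosses the edge, and ascends to $\hat k'$. Let its first jump time range over half a window. Let the holding time at each intermediate $k''$ range over $[0,n^{-u-2\delta}]$, where $u=\max_{S_{k''}}w$.

On a regular window, the sum of $1/(V'_i+1)$ over the factors of the last product in \eqref{cavity} has average $O(n^{C\eps-\delta})$ over these choices. So that product is at least $\frac12$ for most of them. Suppose that the window is regular with conditional probability at least $\frac12$. A stable tagged server stays put with probability $1-o(1)$, and then \eqref{cavity} is at most $1$. So the window is regular for the reduced system with probability at least $\frac13$. The transition $\hat k\to\hat k'$ therefore has probability at least
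\begin{equation}\label{lower}
n^{H-w\cdot\hat k-C\delta}.
\end{equation}
At most $\ell$ windows in $J$ fail the supposition, since each of them ends $J$ with probability at least $\frac13$. We discard them, at the cost of $\ell$ rare steps.

\emph{Summation over cuts.} Let $\mathsf m\ge|J|/h-\ell$ be the number of remaining windows, which we may assume positive. For stable $k$, write the average of $X_k$ at their starting times as $n^{v_k+w\cdot k}$. Stable configurations are not resting. So $|v_k-g_k|\le\eps$ for large $k$, and $v_k\le g_k+\eps$ for small $k$.

Between consecutive values $\gamma^-<\gamma$ of $g$, choose $\gamma'$ at distance at least $c_0=c_0(p)>0$ from both of them and from all $v_k$. Let $O_\gamma=\{k:v_{\hat k}>\gamma'\}$. A large stable $k$ belongs to $O_\gamma$ exactly when $g_k\ge\gamma$. So a transition into or out of $O_\gamma$ requires a rare step. Up to the permitted errors,
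\[
\Delta_J(g\cdot X)=\sum_\gamma(\gamma-\gamma^-)(\mathrm{In}_\gamma-\mathrm{Out}_\gamma),
\]
where $\mathrm{In}_\gamma$ and $\mathrm{Out}_\gamma$ count these transitions.

Suppose that some edge leaves $O_\gamma$, and let $H$ be the greatest height of such an edge. There are at most $\ell$ transitions across the cut per window, and only finitely many possible cuts. Apply Freedman's inequality along arithmetic progressions of windows. By \eqref{upper} and \eqref{lower},
\[
\mathrm{In}_\gamma\le\ell\big(1+\mathsf m\,n^{\gamma'-c_0+H+C\eps}\big),\qquad\mathrm{Out}_\gamma\ge\ell^{-1}\mathsf m\,n^{\gamma'+c_0+H-C\delta}-\ell .
\]
Since $\gamma'+H\ge3-A_0$, the net outflow pays for $\Pi$.

Suppose instead that no edge leaves any $O_\gamma$. Then in each pool the large stable configurations have a common potential, and no stable configuration has a smaller one. Configurations with $p_k=1$ are stable, and $w\cdot k$ is maximized at a stable configuration. Hence all but $o(n)$ servers maximize $w\cdot k$ in their pool. Since $Y\le\rho n+o(n)$ and $w\ge0$, \eqref{subcrit} forces $w=0$. Then all configurations are stable and all $p_k=1$. So $g\cdot X$ and $\Pi$ are both constant on $J$.

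This proves \eqref{leaf} in the last case, and (b) follows. \qed

\subsection{Proof of Theorem \ref{th-main}(1)}\label{s-escape}

Call a profile of level $t$ \emph{controlled} if, for some $\eps,\delta>0$, its functional $L$ has rise at most $n^{t-\delta}$ in $Q^\eps$. A profile with empty region is trivially controlled. We show that every profile is controlled, by downward induction on $|R|$ plus the number of pinned sets. For $t=\frac12$ this follows from Proposition \ref{prop-descent}(a) and (b).

Let $t>\frac12$, and suppose for now that the lower members of the same family are controlled. By Proposition \ref{prop-descent}(a), it suffices to consider settled times. We apply Lemma \ref{lem-priority} to $\xi=(X,Z)$ and the following list.

Take the sets $T\subset K\setminus R$ in order of increasing size. For a non-terminal $T$, first list the pairs $(T,\cP)$ in order of increasing $|\cP|$. The functional of such an entry is that of the corresponding profile at a level $\beta_m$. Then, if $T$ is terminal or $\Sigma_T\ne\emptyset$, list the functional of Proposition \ref{prop-descent}(c) with $\beta=\beta_m$.

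Each functional has the form $L-v_m\cdot\xi$ with $v_m\ge0$. The support of $v_m$ consists of $T'=K\setminus(R\cup T)$ and, for a pair, the types in \eqref{lowered}. The last entry for each $T$ has support $T'$, and the last entry of all has $v_M=0$. That entry is taken at a level below $\beta_{M-1}$.

Consider the set attached to entry $m$ in Lemma \ref{lem-priority}. The coordinates in the support of $v_m$ are $O(n^{\beta_m})$ there. The following quantities are at least $cn^{\beta_{m-1}}$:
\begin{itemize}
\item $X_k$ for $k\in T$, by comparison with the last entry for $T\setminus\{k\}$;
\item $Z_{C\setminus\Sigma_T}$ for $C\in\cP$, by comparison with $(T,\cP\setminus\{C\})$;
\item $Z_{\Sigma_T}$ for the extra entry of a non-terminal $T$, by comparison with $(T,\cC_T)$.
\end{itemize}
Choose the levels from the end of the list backwards, taking $\beta_{m-1}$ within the tolerance of entry $m$ from $t$. Then each entry satisfies the hypothesis of the lemma, by induction or by Proposition \ref{prop-descent}(c). So $L$ has rise at most $2n^{\beta_1}$, and the profile is controlled.

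We now remove the supposition. At the lowest level of a family, either $t=\frac12$ or $\emptyset$ is terminal, so no lower member is needed. Next suppose the member of level $t_0$ is controlled, and let $t>t_0$ be close to $t_0$. In the list for level $t$, use that member as the entry $(\emptyset,\emptyset)$, with $\beta_1\in(t_0,t)$. The support of $v_1$ is unchanged, because $\zeta(\cdot)$ is affine on $[t_0,t]$. The bounds $O(n^{\beta_1})$ lie within its tolerance. So level $t$ is controlled. It follows that the uncontrolled levels of the family can have no infimum, and hence there are none.

For the initial profile, the entry $(\emptyset,\emptyset)$ has empty region, since some $X_k$ is of order $n$. So this profile is controlled too. Its region contains the whole trajectory, and its functional is $\Pi+O(n)$. Therefore $\Pi(n^{A_1})=O(n)$ with probability $1-o(n^{-A_1})$. By stationarity,
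\[
\PP\big(\min_kX_k<n^{0.9}\big)=O(n^{A_0+1-A_1}).
\]
Since $A_1$ is arbitrary and $A_0$ does not depend on it, part (1) follows. \qed

\subsection{Proof of Theorem \ref{th-main}(2)}\label{s-conv}

Away from the boundary, the entropy of \cite{SZ15,St17} can be used directly. Put
\[
\mathcal H=\sum_k\big(\log X_k!+X_k\log k!\big).
\]
For an edge $\{k,k+e_i\}$, let $q^+=\alpha_iX_k$ and $q^-=\mu_i(k_i+1)X_{k+e_i}$. On the event $\min_kX_k\ge n^{0.9}$, the drift of $\mathcal H$ equals
\[
-\sum_{\text{edges}}(q^+-q^-)\log\frac{q^+}{q^-}+\sum_i(\lambda_in-\mu_iY_i)\log\frac{\alpha_i}{\mu_i}+O(n^{0.1}).
\]
Elsewhere the drift is $O(n\log n)$.

The variable $Y_i$ is dominated by a Poisson variable of mean $\rho_in$. By part (1) and Little's law, $\EE Y_i=\rho_in-o(1)$. Hence $\EE|Y_i-\rho_in|=O(\sqrt n)$. The stationary drift of $\mathcal H$ is zero, so the first sum has expectation $O(\sqrt n\log n)$ on the event above. Since $q^\pm\ge cn^{0.9}$ there, $q^+/q^-\to1$ in probability on every edge.

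Thus, on each pool, $\log(X_k/(nx_k^*))$ is within $o(1)$ of an affine function of $k$ with coefficients $O(\log n)$. The vectors $X/n$ and $x^*$ have the same pool totals and the same type totals, up to $o(1/\log n)$ in probability. Therefore
\[
\sum_k\Big(\frac{X_k}n-x_k^*\Big)\log\frac{X_k}{nx^*_k}\to0
\]
in probability, which gives $X/n\to x^*$. \qed

\appendix

\section{Proof of Lemma \ref{lem-flow}}\label{app-flow}

In time $h$, each $V_j$ changes by at most $\ell(nh+1)$, and always $\alpha_j\le Cn$. So there is a power $\ell_0$ of $\log n$ with the following property. If $\alpha_j(\tau)h\le1/\ell_0$, then $\alpha_j\le\ell_0^{1/2}\alpha_j(\tau)$ within time $h$ of $\tau$.

(a) The removal rate of a unit is at least $n^u$, so lifetimes are at most $h=\ell n^{-u}$. Counting the births in time $h$ bounds the number present. A unit born at $\tau$ with $\alpha_l(\tau)h\le1/\ell_0$ has total type $l$ hazard at most $\ell\alpha_l(\tau)h$. Any other unit may be counted in full, since $1\le\ell_0\alpha_l(\tau)h$. The sum of $1\wedge(\alpha_l(\tau)h)$ over the births has compensator at most $n^\nu h\int_J\alpha_l$. Concentration gives the claim.

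(b) Put $h=n^{-u}/\ell_0$. There are at least $\frac12n^\nu(|G\cap J|-h)-\ell$ births in $G$ that precede the end of $J$ by $h$ or more. For each of these units, the hazard from causes other than $\Lambda$ during its first $h$ time units is $o(1)$. So, up to $\ell$, at least half of them are either removed by $\Lambda$ or survive for time $h$. Each survivor adds at least $n^wh$ to the compensator of removals by $\Lambda$. Concentration gives the claim.

(c) With the same $h$, the total hazard during $[\tau-h,\tau]$ is $o(1)$. So, up to $\ell$, at least half of the units born in this period are present at time $\tau$. \qed

\section{Proofs of Lemmas \ref{lem-priority} and \ref{lem-glue}}\label{app-glue}

\begin{proof}[Proof of Lemma \ref{lem-priority}]
Put $L_m=L-v_m\cdot\xi$. During a visit to the $m$th set, let $G_m$ be the running infimum of $L_m$ since the start of the visit. Elsewhere let $G_m=L_m$. Then $0\le L_m-G_m=o(n^{\beta_m})$. Define
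\[
G=G_M\vee\max_{m<M}(G_m+n^{\beta_m}).
\]
Suppose that the maximum is attained at $m$. Comparison with $M$ gives $v_m\cdot\xi\le(1+o(1))n^{\beta_m}$. Comparison with $m'<m$ gives $v_{m'}\cdot\xi\ge(1-o(1))n^{\beta_{m'}}$. Since jumps are bounded, the path lies in the $m$th set both at this time and just before it, and there $G_m$ is nonincreasing. Hence $G$ is nonincreasing. Finally, $-o(n^{\beta_1})\le G-L\le n^{\beta_1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-glue}]
Fix some coordinates at exponents greater than $t$. Let $p^t$ have these values on the fixed coordinates, and the value $t$, truncated to $[f_j,h_j]$, on the others. Let $\mathcal Q_t$ be the set of $p\le p^t$ that agree with $p^t$ on the fixed coordinates. All its points have the same allowances of level at least $t$. Let $L_t$ be $p^t\cdot\xi+F$ less these allowances.

We claim that $L_t$ has rise at most $n^{t-\delta}$ while $p(\cdot)$ is within some $\eps>0$ of $\mathcal Q_t$. With no fixed coordinates and $t=\max h_j$, this is (a). We use induction on the number of coordinates that are not fixed.

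\emph{Increasing $t$.} Let $\mathcal A$ consist of the non-fixed $j$ with $f_j<t\le h_j$. List the sets $T\subset\mathcal A$ by increasing size. For the $m$th set, fix its coordinates at $t$, and take the functional at a level $\beta_m<t$. By consistency and finiteness, no allowance has level in $[\beta_m,t)$ when $\beta_m$ is close to $t$. So this functional is $L_t-(t-\beta_m)\xi_{\mathcal A\setminus T}$.

On the $m$th set of Lemma \ref{lem-priority}, the coordinates in $\mathcal A\setminus T$ are $O(n^{\beta_m})$. Each $j\in T$ has $\xi_j\ge cn^{\beta_{m-1}}$, by comparison with $T\setminus\{j\}$. Choose the levels backwards, as in Section \ref{s-escape}. The induction hypothesis then covers every $T\ne\emptyset$.

So the claim holds at $t$ if it holds just below $t$. It also passes from $t_0$ to every slightly larger $t$, by using $L_{t_0}$ as the entry for $\emptyset$. If we omit that entry altogether, we obtain an unconditional statement:
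\begin{equation}\label{layer}
L_t\text{ has rise at most }n^{t-\eps_t}\text{ while }|\log_n\xi_{\mathcal A}-t|\le\eps_t
\end{equation}
and the other coordinates are near $\mathcal Q_t$, for some $\eps_t>0$.

\emph{Starting value.} If every non-fixed coordinate has $f_j>0$, then $\mathcal Q_t$ is a single point for $t$ slightly above $e$, and \eqref{leaf} gives the claim.

Otherwise, let $m$ be the sum of the non-fixed coordinates with $f_j=0$. For small $t>0$ we have $L_t=L_0+tm$. By \eqref{leaf}, there is $\eps_0>0$ such that
\[
\Delta_JL_t\le C(m(\tau)+m(\tau'))+n^{o(1)}\qquad\text{while }m\le n^{\eps_0}.
\]
Choose $t_1<t_2$, shrinking the tolerances in \eqref{layer} so that
\[
[t_2-\eps_{t_2},t_2+\eps_{t_2}]\subset(t_1,t_1+\eps_{t_1})\subset(0,\eps_0).
\]
Put $x=2n^{t_2-\eps_{t_2}}$ and $x'=n^{t_2}$, and suppose that $m\le n^{t_1+\eps_{t_1}}$. Consider the excursions of $m$ above $x$ that reach $x'$.

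Between two such excursions, $L_{t_1}$ increases by $O(x)$. During the ascent from $x$ to $x'$, \eqref{layer} for $t_2$ shows that $L_{t_1}=L_{t_2}-(t_2-t_1)m$ decreases by at least $cx'$. During the rest of the excursion it increases by at most $x$, by \eqref{layer} for $t_1$. So every complete cycle decreases $L_{t_1}$, and $L_{t_1}$ has rise $O(x')$. It can therefore serve as the entry for $\emptyset$ at any level $t\in(t_2,t_1+\eps_{t_1})$. This starts the argument and proves (a).

For (b), take the function $G$ from the proof of Lemma \ref{lem-priority}, for the list at $t=\max h_j$. At the given time, $G\le L_t$. Since $G$ is nonincreasing and $L_t$ is nondecreasing, $G\le L_t$ at all later times. If some $j\in\mathcal A$ had $\xi_j\le n^{\beta_{M-1}}/2$, the entry $\mathcal A\setminus\{j\}$ would give $G>L_t$. The levels can be taken arbitrarily close to $t$, so (b) follows.
\end{proof}

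\end{document}
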